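# Optimal rates for Mumford–Shah estimators – the regressogram in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study least squares estimates of a noisy image when the length of the jump set is penalized. For the piecewise constant (Potts) functional with penalty $\gamma$ and noise level $\varepsilon$, we prove an oracle inequality for every image with values in $[0,1]$. Up to constants, the risk is at most the error of the deterministic scale space plus $\varepsilon^{4/3}\gamma^{-1/3}$ per unit of edge length, and no estimator can improve on the second term. Consequently the Potts estimator attains the minimax rate for piecewise constant images with $C^\alpha$ edges, $1<\alpha\le2$, without logarithmic factors. Moreover, we show that the full Mumford–Shah estimator attains the minimax rate for piecewise $C^\beta$ images with $C^2$ edges, $1<\beta<3/2$.

## 1. Introduction

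The regressogram of Tukey [24] fits a step function to noisy data. Boysen, Liebscher, Munk and Wittich [5] selected its jumps by penalizing their number. They proved consistency of the estimator and of its scale space, that is, of the family of estimates indexed by the penalty. Rates are given in [4]. As noted in [5], the criterion is a one-dimensional limiting case of the functional of Mumford and Shah [20]. That functional was designed for images, where the number of jumps becomes the length of the edges. We ask how accurate it is as an estimator.

At noise level $\varepsilon$, the minimax squared error for piecewise constant images with $C^2$ edges is of order $\varepsilon^{4/3}$; see [15, 17] for the minimax theory of edges. The rate is attained by estimators built on the smoothness class, and up to logarithms by wedgelets [12] and curvelets [7]. The extension of [4] to images in [10] likewise uses special families of partitions and penalizes the number of pieces. All these methods have the regularity of the edges built in.

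Much less is known for length penalties. Consistency results for graph versions of the Mumford–Shah functional are given in [8]. Fan and Guan [13] proved an oracle inequality for the Potts functional on a lattice. For curved edges it gives the rate $\varepsilon$ up to logarithms, as do the bounds for total variation denoising in [14]. Faster rates are known for axis-parallel rectangles [9]. The rate $\varepsilon$ is what an entropy argument suggests, since length does not control curvature.

In this work we show that the Euclidean length penalty achieves the optimal rates. Divide $\Omega=[0,1]^2$ into $m^2$ half-open pixels $Q_i$ of side $\delta=1/m$, $m\ge3$. We use the planar version of the model in [5],

$$Y_i=\bar f_i+\xi_i,\qquad \bar f_i=\delta^{-2}\int_{Q_i}f, \tag{1}$$

where $f:\Omega\to[0,1]$ is measurable. We regard $Y,\bar f,\xi$ as step functions. With $L(v)$ the length of the jump set of $v$, the Potts and Mumford–Shah functionals are

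$$H_\gamma(v,Y)=\gamma L(v)+\|v-Y\|^2,\qquad F_{r,\gamma}(v,Y)=r^2\|\nabla v\|^2+\gamma L(v)+\|v-Y\|^2. \tag{2}$$

Edges need not follow the pixel grid.

The main observation is that minimizers of $H_\gamma$ regularize themselves. Whatever $f$ is, their edges are nearly straight on a certain intermediate scale. They can be described, to the accuracy needed, by a bounded number of bits per step on that scale.

The competition between length and white noise, including the exponent $4/3$, is known from random matching and the random field Ising model [16, 11, 21]. Ried and Wagner [22] obtain flatness of two-phase interfaces by comparison with chords. We also borrow the counting of regions by merging from [18], weighted union bounds from [3], and calibrations from [1, 19].

The paper is organized as follows. Section 2 fixes the assumptions. Section 3.1 contains the oracle inequality, Section 3.2 the convergence to the deterministic scale space, and Sections 3.3 and 3.4 the minimax rates. Proofs are in Section 4, and the results we quote are stated in the Appendix.

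## 2. Model assumptions

We write $\|\cdot\|$ for the $L^2$ norm. For $v\in SBV(\Omega)$, $\nabla v$ is the absolutely continuous part of $Dv$, $J(v)$ is the jump set in the open square, and $L(v)=\mathcal H^1(J(v))$. Let

$$S=\{v\in SBV(\Omega):\ 0\le v\le1,\ \nabla v=0,\ L(v)<\infty\}.$$

By $T_\gamma(g)$ we denote any minimizer of $H_\gamma(\cdot,g)$ over $S$. The family $(T_\gamma(f))_{\gamma>0}$ is the *deterministic scale space*. The functional $F_{r,\gamma}$ is minimized over all $v\in SBV(\Omega)$ with $-1\le v\le2$. Minimizers exist (see the Appendix), and expectations refer to any measurable choice.

For the noise we assume the following.

(A) *The $\xi_i$ are independent, and $\mathbb Ee^{t\xi_i}\le e^{\sigma^2t^2/2}$ for all $t\in\mathbb R$.*

We put $\varepsilon=\sigma\delta$ and $\Lambda=\log m$. As in [5], $\sigma$ may grow with $m$. Averaging the *white noise model* $dY=f\,dx+\varepsilon\,dW$ over pixels gives (1) and (A) for any $m$.

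The next condition involves a precision $h$ and a sufficiently large absolute constant $C_0$.

(H) *We have $h\ge\delta$ and $C_0h\Lambda^2\le\gamma\le1$, and one of the following holds:*

$$\text{(H1)}\quad h=\delta\ \text{ and }\ \varepsilon^4\le\gamma h^3;\qquad\qquad\text{(H2)}\quad C_0\varepsilon^4\Lambda^6\le\gamma h^3.$$

Finally we define classes of images. Let $1<\alpha,\beta\le2$ and $M\ge1$. An *edge set of class $(\alpha,M)$* is a finite, possibly empty, union $\Gamma$ of $C^1$ Jordan curves $\Gamma_j$ such that

- the total length is at most $M$;
- the $1/M$-neighborhoods of the curves are disjoint and lie in $\Omega$;
- on each curve the unit normal satisfies $|\nu(x)-\nu(y)|\le M|x-y|^{\alpha-1}$.

The class $\mathcal F(\alpha,M)$ consists of all $f:\Omega\to[0,1]$ that are constant on each component of $\Omega\setminus\Gamma$, for some such $\Gamma$, and jump by at least $1/M$ across $\Gamma$. The class $\mathcal G(\beta,M)$ is defined in the same way with $\alpha=2$, except that on each component $f$ is the restriction of a function with $C^\beta(\mathbb R^2)$ norm at most $M$.

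## 3. Rates of convergence

### 3.1. Risk bounds for arbitrary images

Our main result requires no regularity of $f$.

**Theorem 1.** *Assume (A) and (H), and let $u=T_{2\gamma}(f)$. With probability at least $1-\delta^2$, all $v\in S$ satisfy*

$$\|v-f\|^2\le10\|u-f\|^2+8\big(H_\gamma(v,Y)-H_\gamma(u,Y)\big)+Ch\big(L(u)+\gamma\big), \tag{3}$$

*where $C$ is absolute. In particular,*

$$\mathbb E\|T_\gamma(Y)-f\|^2\le10\|u-f\|^2+Ch\big(L(u)+\gamma\big).$$

Under (H1), the stochastic error is one pixel width per unit of edge length, even if $\sigma$ is as large as $(\gamma/\delta)^{1/4}$. Condition (H2) allows finer pixels at the cost of a factor $\Lambda^2$. Inequality (3) also covers approximate minimizers.

In the white noise model, let $\hat f_\gamma=T_\gamma(Y)$ be computed with $m=\lfloor\varepsilon^{-4/3}\gamma^{1/3}\rfloor$.

**Theorem 2.** *In the white noise model with $\varepsilon\le1/3$, there are absolute constants $C_1,C,c>0$ such that the following hold.*

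(i) *If $C_1\varepsilon\log^{3/2}(1/\varepsilon)\le\gamma\le1$, then for every $f$,*

$$\mathbb E\|\hat f_\gamma-f\|^2\le10\|T_{2\gamma}(f)-f\|^2+C\varepsilon^{4/3}\gamma^{-1/3}\big(L(T_{2\gamma}(f))+\gamma\big).$$

(ii) *If $\varepsilon\le\gamma\le c$, then for every estimator $\tilde f$ there is an $f$ with $T_{2\gamma}(f)=f$, $L(f)\le C$ and $\mathbb E\|\tilde f-f\|^2\ge c\,\varepsilon^{4/3}\gamma^{-1/3}$.*

### 3.2. Convergence to the deterministic scale space

Following [5], we may also take $T_\gamma(f)$ itself as the target. The next result is a quantitative planar counterpart of Theorem 1 there.

**Theorem 3.** *Assume (A) and (H). Let $u=T_\gamma(f)$ and $\hat v=T_\gamma(Y)$. With probability at least $1-\delta^2$,*

$$H_\gamma(\hat v,f)-H_\gamma(u,f)\le C(h/\gamma)^{1/2}\|\hat v-u\|+Ch/\gamma. \tag{4}$$

*If $\gamma$ is fixed, $u$ is unique and $h\to0$, then $\|\hat v-u\|\to0$ in probability. If $H_\gamma(v,f)-H_\gamma(u,f)\ge\kappa\|v-u\|^2$ for all $v\in S$ and some $\kappa\in(0,1]$, then (4) implies $\|\hat v-u\|^2\le Ch/(\kappa^2\gamma)$.*

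For $\hat f_\gamma$ the last bound is of order $\kappa^{-2}(\varepsilon/\gamma)^{4/3}$.

### 3.3. Piecewise constant images

**Theorem 4.** *Consider the white noise model as $\varepsilon\to0$.*

(i) *Fix a sufficiently small $c>0$, depending on $\alpha$ and $M$, and let $\gamma=c\,\varepsilon^{2(2-\alpha)/(\alpha+1)}$. Then*

$$\sup_{f\in\mathcal F(\alpha,M)}\mathbb E\|\hat f_\gamma-f\|^2=O\big(\varepsilon^{2\alpha/(\alpha+1)}\big).$$

*For $M$ large enough this is the minimax rate.*

(ii) *Let the jump set of $f\in S$ consist of finitely many compact $C^2$ arcs, which meet each other and $\partial\Omega$ only at their endpoints and at nonzero angles. Then $\gamma=\varepsilon^{4/7}$ gives $\mathbb E\|\hat f_\gamma-f\|^2=O(\varepsilon^{8/7})$.*

For $C^2$ edges, the optimal penalty thus does not depend on the noise level.

### 3.4. Piecewise smooth images

Let $\hat f_{r,\gamma}$ minimize $F_{r,\gamma}(\cdot,Y)$.

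**Theorem 5.** *Assume (A). There is $c_0=c_0(\beta,M)>0$ such that for each $c\in(0,c_0]$ there are $r_0,C>0$ with the following property. If $r\le r_0$, $\gamma=cr$ and $\varepsilon\Lambda^{5/2}\le r^2$, then*

$$\sup_{f\in\mathcal G(\beta,M)}\mathbb E\|\hat f_{r,\gamma}-f\|^2\le C\Big(r^{2\beta}+r^3+\frac{\varepsilon^2}{r^2}+\frac{\varepsilon^{4/3}\Lambda^2}{r^{1/3}}+\delta\Big). \tag{5}$$

*In the white noise model take $m=\lceil\varepsilon^{-2}\rceil$. For $\beta<3/2$, the choice $r=\varepsilon^{1/(\beta+1)}$ gives the minimax rate $\varepsilon^{2\beta/(\beta+1)}$. For $\beta\ge3/2$, the choice $r=\varepsilon^{2/5}\Lambda^{3/5}$ gives $O(\varepsilon^{6/5}\Lambda^{9/5})$.*

The smoothing parameters can be chosen from the data.

**Corollary 1.** *In the white noise model, sample splitting selects one of the Potts and Mumford–Shah estimates so that all rates in Theorems 4 and 5 are attained without knowledge of $\alpha$, $\beta$ or $M$.*

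**Discussion.** The rate $\varepsilon^{8/7}$ for images with corners, and the rate $\varepsilon^{6/5}$ for $\beta>3/2$, are faster than $\varepsilon$ but are not minimax. We do not prove that they are the best possible for these functionals. The gain over lattice bounds is a power of $\varepsilon$ in the white noise model, or when $\sigma$ grows like a power of $m$. For bounded $\sigma$, our bounds are limited by the pixel width. We do not address the computation of minimizers or dimensions above two.

## 4. Proofs

**Some additional notation.** In Sections 4.1–4.3, $C$ and $c$ are absolute constants that do not depend on $C_0$. We write $\hat H=H_\gamma(\cdot,Y)$ and

$$\ell=\sqrt{\gamma h},\qquad s=\gamma/\ell=\ell/h,\qquad\varepsilon_*=\varepsilon\Lambda^{3/2}.$$

Under (H) we have $s\ge\sqrt{C_0}\,\Lambda$ and $\varepsilon^2\le\ell h$.

For a unit vector $e$, $\|D_ew\|$ and $\|Dw\|$ denote total variations on $\mathbb R^2$. Here functions on $\Omega$, including $\xi$, are extended by zero. If $w$ vanishes outside a bounded convex set $R$, integration along lines gives

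$$\|w\|_1\le\operatorname{diam}(R)\|D_ew\|,\qquad\|w\|^2\le\|D_ew\|\,\|D_{e^\perp}w\|,\qquad|\langle\xi,w\rangle|\le\Big(\sup_{I\subset R}\Big|\int_I\xi\Big|\Big)\|D_ew\|, \tag{6}$$

where $I$ runs over line segments.

For a polygonal path $P$, let $\mu(P)$ be the left unit normal times arc length along $P$, counted with multiplicity. If $P$ is closed, its winding number $w$ vanishes outside the convex hull of $P$ and satisfies $Dw=\mu(P)$. In particular, $\|D_ew\|$ is at most the total variation of $x\cdot e^\perp$ along $P$.

### 4.1. Behavior of the noise

**Lemma 1.** *Let $R$ meet $n$ pixels, and let $b,t>0$. With probability at least $1-4e^{-t^2}$, all segments $I\subset R$ of length at most $b$ satisfy*

$$\Big|\int_I\xi\Big|\le C\sigma\sqrt{\delta b}\,\Big(\sqrt{\log(2+\delta n/b)}+t\Big).$$

*Proof.* By symmetry it suffices to treat segments $\{(x,y_0+ax):x_0\le x\le x_1\}$ with $|a|\le1$. Let $\pi$ be length measure on the horizontal midlines of the $n$ pixels, and put

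$$G=\{(x,y):x_0\le x\le x_1,\ y-\delta/2\le y_0+ax<y+\delta/2\}.$$

Then $\int_I\xi=\sqrt{1+a^2}\int_G\xi\,d\pi$ and $\pi(G)\le b$. Apply Theorem 7 with $q=\delta$. □

**Lemma 2.** *With probability at least $1-\delta^3$, we have $\|\xi\|_\infty\le C\sigma\sqrt\Lambda$ and*

$$|\langle\xi,w\rangle|\le C\varepsilon_*\big(\lambda\|D_ew\|+\lambda^{-1}\|D_{e^\perp}w\|\big) \tag{7}$$

*for all $e$, all $\lambda\ge1$, and all $w\in BV(\mathbb R^2)$ whose support has diameter at most 2.*

*Proof.* The first bound is a union bound. Choose $j_0$ with $\delta\le2^{-j_0}<2\delta$. By Theorem 7 for Lebesgue measure, we may also assume that $|\int_G\xi|\le C\varepsilon2^{-j}\sqrt\Lambda$ for all rectangles $G$ of area $4^{-j}$, $0\le j\le j_0$.

Let $P_j$ average over the cells of nested grids with side $2^{-j}\lambda$ along $e$ and side $2^{-j}/\lambda$ along $e^\perp$. Let $\Theta$ be the bracket in (7). Then $\|P_j\xi\|_\infty\le C\varepsilon2^j\sqrt\Lambda$. Poincaré's inequality on rectangles gives $\|w-P_jw\|_1\le2^{-j}\Theta$, and (6) gives $\|w\|_1\le2\Theta$. Hence each of the $O(\Lambda)$ terms in

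$$\langle\xi,w\rangle=\langle P_0\xi,w\rangle+\sum_{j<j_0}\langle P_{j+1}\xi,P_{j+1}w-P_jw\rangle+\langle\xi,w-P_{j_0}w\rangle$$

is at most $C\varepsilon\sqrt\Lambda\,\Theta$ in absolute value. □

For a bounded convex set $R$, let $V(R)$ be the least $V\ge0$ such that

$$|\langle\xi,w\rangle|\le V\|D_ew\|+h\|Dw\|$$

for all $e$ and all $w\in BV(\mathbb R^2)$ vanishing outside $R$. For a point $y$, a unit vector $d$ and $K\in\mathbb N$, put

$$R(y,d,K)=\{x:|x-y|\le2\ell,\ |(x-y)\cdot d^\perp|\le6Kh\}.$$

Edges will be described by walks. Fix $\lceil4s\rceil$ equally spaced unit vectors. A *walk* $\omega$ with $k\ge0$ steps is a polygon $y_0,\dots,y_{k+1}$ such that

- $y_0$ and $y_{k+1}$ lie in $\Omega\cap\delta^3\mathbb Z^2$;
- $y_{i+1}=y_i+\ell d_i$ for $i<k$, where $d_i$ is one of the fixed vectors.

Its *cost* is

$$|\omega|=\Lambda+k+\sum_{i=0}^{k-2}\log\big(1+s|d_{i+1}\cdot d_i^\perp|\big).$$

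There are at most $m^{14}$ choices of $(y_0,y_{k+1},d_0)$. For given $d$ we have $\sum_{d'}(1+s|d'\cdot d^\perp|)^{-2}\le C$. So for some absolute $C_2$,

$$\sum_\omega e^{-C_2|\omega|}\le\delta^3. \tag{8}$$

We call a walk *sparse* if no closed disc of radius $6\ell$ contains more than $10^4$ of the points $y_0,\dots,y_{k-1}$, counted with multiplicity.

**Lemma 3.** *Assume (A) and (H), and fix $u\in L^2(\Omega)$. With probability at least $1-\delta^2$ the following hold.*

(E1) *$V(R)\le\gamma/1000$ if $\operatorname{diam}R\le2\gamma$, and $V(R)\le C\ell\sqrt\Lambda$ if $\operatorname{diam}R\le4\ell$.*

(E2) *For every sparse walk there are $Z_0,\dots,Z_{k-1}\ge0$ with $\sum_iZ_i^2\le C|\omega|$ and*

$$V(R(y_i,d_i,K))\le\ell(Z_i+C\sqrt K)\qquad\text{for all }K.$$

(E3) *For all $A\ge0$, all walks $\omega_1,\dots,\omega_A$, and all $g\in BV(\Omega)$ whose derivative in the open square is a linear combination of the $\mu(\omega_a)$,*

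$$|\langle\xi,g-u\rangle|\le C\varepsilon\Big(\Lambda+\sum_a|\omega_a|\Big)^{1/2}\|g-u\|.$$

*Proof.* Under (H2), take $\lambda=\ell/(C\varepsilon_*)$ in (7). For large $C_0$ this gives $V(R)\le\ell$ whenever $\operatorname{diam}R\le2$. So (E1) holds, and (E2) holds with $Z_i=0$.

Under (H1) we have $\sigma^2\delta\le\ell$. Use (6) and Lemma 1 with $R=\Omega$, $t^2=4\Lambda$, and $b=2\gamma$ or $b=4\ell$. The resulting bounds are $C\gamma\sqrt{\Lambda/s}$ and $C\ell\sqrt\Lambda$, which proves (E1).

For (E2), note that $R(y,d,K)$ meets at most $CK\ell/\delta$ pixels. By Lemma 1, the largest segment integral $X_K$ in this set satisfies $\mathbb P(X_K>C\ell(\sqrt K+t))\le4e^{-t^2}$. Replace $t$ by $t+\sqrt K$ and sum over $K$. It follows that

$$Z(y,d)=\sup_K\big(X_K/\ell-2C\sqrt K\big)_+\quad\text{satisfies}\quad\mathbb Ee^{cZ(y,d)^2}\le2.$$

This variable depends only on the pixels within distance $2\ell$ of $y$. For a fixed sparse walk, the variables $Z_i=Z(y_i,d_i)$ can therefore be split into $10^4$ classes, each consisting of independent variables. Hölder's inequality gives $\mathbb E\exp(10^{-4}c\sum_iZ_i^2)\le2^k$. Thus $\mathbb P(\sum_iZ_i^2>C|\omega|)\le e^{-C_2|\omega|}$, and (8) applies.

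For (E3), fix the walks. The functions $g-u$ lie in a linear space of dimension at most $A+2$. For fixed $w$, the variable $\langle\xi,w\rangle$ is subgaussian with parameter $\varepsilon\|w\|$. A $1/2$-net shows that its supremum over the unit ball of that space exceeds $C\varepsilon\sqrt{A+2+x}$ with probability at most $e^{-x}$. Take $x=3\Lambda+C_2\sum_a|\omega_a|$ and sum over all lists of walks, using (8).

The total failure probability is at most $C\delta^3\le\delta^2$, since $m\ge C_0$. □

### 4.2. Regularity of the estimator

We work on the event of Lemma 3, and take $C_0$ so large that $h,\ell\le\gamma/1000$.

Call $v\in S$ *polygonal* if it is constant on the cells of a finite triangulation. Its *regions* are the components of the open square minus the jump segments. Its *nodes* are the points where at least three segments of $J(v)\cup\partial\Omega$ meet, together with one point on each closed curve that has no such point. The nodes cut $J(v)$ into *arcs*, which we orient. Along an arc, the values of $v$ on the left and on the right are constant.

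A polygonal $v$ is *reduced* if there is no polygonal $v'\in S$ for which

$$\hat H(v')+\|v'-v\|_1-\hat H(v) \tag{9}$$

is at most $-h\ell$, and none with fewer regions for which (9) is at most $0$.

**Lemma 4.** *For each polygonal $v$ there is a reduced $v^\circ$ with $\|v-v^\circ\|_1\le\hat H(v)-\hat H(v^\circ)$.*

*Proof.* Make such replacements for as long as possible. Since $\hat H\ge0$, only finitely many are of the first kind. Every run of the second kind is finite. Now use the triangle inequality. □

For a subarc $q$, let $|q|$ be its length and $e(q)$ the direction of its chord, chosen arbitrarily if the endpoints coincide. Let $\tau(q)$ be the total variation of $x\cdot e(q)^\perp$ along $q$.

**Lemma 5.** *Let $v$ be reduced.*

(i) *Every open axis-parallel square of side $\ell$ contains length at most $5\ell$ of $J(v)$.*

(ii) *The number $A$ of arcs is at most $C(1+L(v)/\gamma)$.*

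(iii) *If a subarc $q$ lies in a convex set $R$ of diameter at most $4\ell$, then $\tau(q)\le Ch(1+V(R)/\ell)$.*

*Proof.* Suppose $\Delta=v'-v$ vanishes outside $R$. Since $|v+v'-2\bar f|\le2$, the quantity (9) is at most

$$\gamma\big(L(v')-L(v)\big)+3\|\Delta\|_1+2V(R)\|D_e\Delta\|+2h\|D\Delta\|. \tag{10}$$

(i) Let the length in question be $b$, and let $v'$ be $0$ on the square and $v$ elsewhere. Then $L(v')\le L(v)-b+4\ell$ and $\|D\Delta\|\le b+4\ell$. By (10) and (E1),

$$\gamma(b-4\ell)\le3\ell^2+0.004\,\gamma(b+4\ell)+h\ell.$$

Hence $b\le5\ell$.

(ii) Let there be $N\ge2$ regions. Their adjacency graph is planar, so at least $N/2$ of them have at most 12 neighbors. Let $U$ be one of these with area $|U|\le1/2$; this excludes at most one region. Let $P$ be the length of its boundary inside the open square, and suppose that $P\le\gamma/100$.

If a horizontal line met $U$ but not this boundary, then every vertical line missing the boundary would lie in $U$. This would force $|U|\ge1-P>1/2$. The same holds with the directions exchanged. So both projections of $U$ are intervals of length at most $P$, whence $|U|\le P^2$ and $\|D\mathbf 1_U\|\le5P$.

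Give $U$ the value of the neighbor with which it shares the longest boundary. This lowers the number of regions, and (10) is at most $\gamma P(-1/12+0.03+0.02)<0$, a contradiction. Thus $P>\gamma/100$ for at least $N/2-1$ regions, and $N\le2+400L(v)/\gamma$. Euler's formula gives $A\le3N$.

(iii) Let $w$ be the winding number of $q$ followed by its reversed chord. Let $c_l$ and $c_r$ be the values of $v$ to the left and right of $q$. Define

$$v'=c_r\ \text{ on }\{w>0\},\qquad v'=c_l\ \text{ on }\{w<0\},\qquad v'=v\ \text{ on }\{w=0\}.$$

Off the chord, $w$ is larger by one on the left of $q$ than on the right. Therefore $v'$ does not jump across $q$ there.

Let $b$ be the length of the part of $J(v)$ that lies in $\{w\ne0\}$, off $q$ and the chord. Let $E$ be $|q|$ minus the length of the chord. Then $L(v')\le L(v)-E-b$. The function $\Delta$ jumps by at most 2, and only on $q$, on the chord, and on the set counted by $b$. With $e=e(q)$, the chord does not contribute to $D_e\Delta$. Hence

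$$\|D_e\Delta\|\le2(\tau(q)+b),\qquad\|D\Delta\|\le4|q|+2b,\qquad\|\Delta\|_1\le4\ell\|D_e\Delta\|.$$

By (i), $|q|\le C\ell$. Insert these bounds into (10). The terms containing $b$ are absorbed by $\gamma b$, and we get

$$\gamma E\le C(\ell+V(R))\tau(q)+Ch\ell.$$

If $\vartheta$ is the angle between $q$ and $e$, then

$$\tau(q)^2\le|q|\int_q\sin^2\vartheta\le2|q|\int_q(1-\cos\vartheta)=2|q|E.$$

Since $\ell^2/\gamma=h$, we obtain $\tau(q)^2\le Ch(1+V(R)/\ell)\tau(q)+Ch^2$. This proves (iii). □

The following lemma is the core of the argument.

**Lemma 6.** *Every reduced $v$ satisfies*

$$|\langle\xi,v-u\rangle|\le C\sqrt B\,\|v-u\|+CB,\qquad B=h(L(v)+\gamma).$$

*Proof.* **1. A walk for each arc.** Let $x_0$ be the initial point of the arc, and let $y_0$ be its coordinatewise rounding to $\delta^3\mathbb Z^2$. Suppose $x_i$ on the arc and $y_i$ with $|x_i-y_i|\le h$ are given. Let $x_{i+1}$ be the first later point of the arc at distance $\ell$ from $y_i$. Choose $d_i$ so that $y_{i+1}=y_i+\ell d_i$ is within $h$ of $x_{i+1}$. If there is no such point, put $k=i$, let $x_{k+1}$ be the endpoint of the arc, and let $y_{k+1}$ be its rounding. This defines a walk $\omega$.

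The piece $p_i$ of the arc from $x_i$ to $x_{i+1}$ lies within distance $\ell$ of $y_i$. For $i<k$ it has length at least $\ell/2$. So all walks together have at most $2L(v)/\ell$ steps. By Lemma 5(i), a disc of radius $6\ell$ contains at most $10^4$ of the points $y_i$, $i<k$, of all walks together. In particular each walk is sparse.

**2. The cost of the walk.** For $i<k$ let $q_i=p_i\cup p_{i+1}$, $e_i=e(q_i)$ and $K_i=\lceil1+\tau(q_i)/h\rceil$. The subarc $q_i$ and the points $y_i,y_{i+1},y_{i+2}$ lie in a strip of width $2K_ih$ parallel to $e_i$. Thus $|d_i\cdot e_i^\perp|\le2K_i/s$, and the same holds for $d_{i+1}$ if $i+1<k$. It follows that

$$q_i\cup\{y_i,y_{i+1}\}\subset R(y_i,d_i,K_i),\qquad s|d_{i+1}\cdot d_i^\perp|\le4K_i.$$

Lemma 5(iii) and (E2) give $K_i\le C(1+Z_i+\sqrt{K_i})$, so

$$K_i\le C(1+Z_i).$$

Therefore $|\omega|\le\Lambda+Ck+\sum_iZ_i\le\Lambda+Ck+C\sqrt{k|\omega|}$, which yields $|\omega|\le C(\Lambda+k)$. Sum over the arcs, using Lemma 5(ii) and $\Lambda\le\gamma/\ell$:

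$$\Lambda+\sum_a|\omega_a|\le C\,\frac{L(v)+\gamma}{\ell}=\frac{CB}{\ell h}. \tag{11}$$

**3. Replacing the arc by the walk.** Let $w_i$ be the winding number of the loop that follows $p_i$ and returns through $y_{i+1}$ and $y_i$. The length $\lambda_i$ of this loop is at most $C\ell$. For $i<k$ we have $\|D_{e_i}w_i\|\le5K_ih$. By (E2),

$$|\langle\xi,w_i\rangle|\le5K_ih\ell(Z_i+C\sqrt{K_i})+Ch\ell\le C\ell h(1+Z_i^2).$$

For the last piece put $e_k=e(p_k)$. Lemma 5(iii) and (E1) give $\|D_{e_k}w_k\|\le Ch\sqrt\Lambda$, and then $|\langle\xi,w_k\rangle|\le C\ell h\Lambda$. For each arc we conclude that

$$\sum_{i\le k}|\langle\xi,w_i\rangle|+\ell\sum_{i\le k}\|D_{e_i}w_i\|\le C\ell h|\omega|. \tag{12}$$

Let $c_a\in[-1,1]$ be the left value minus the right value along arc $a$, and put

$$g=v-\sum_ac_a\sum_iw_{a,i}\quad\text{on }\Omega.$$

In $Dg$, the connecting segments $x_iy_i$ with $1\le i\le k$ cancel between consecutive loops. Those at an interior node cancel because the jumps around the node add up to zero. Those at a boundary node lie in $\partial\Omega$. Hence $Dg=\sum_ac_a\mu(\omega_a)$ in the open square. By (11) and (12), $|\langle\xi,v-g\rangle|\le CB$.

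**4. The approximation error.** Fix a point $x$. We claim that the loops with $w_{a,i}(x)\ne0$ have total length at most $C\ell$. They all lie within distance $4\ell$ of $x$. By Step 1, boundedly many of them come from arcs with $k\ge1$. An arc with $k=0$ has a single loop, of length at most $2|p_0|+4\delta^3$. The nearby pieces $p_0$ have total length at most $C\ell$ by Lemma 5(i). Also $A\le C\delta^{-2}$ by Lemma 5(i) and (ii). This proves the claim.

The Cauchy–Schwarz inequality, (6), (12) and (11) now give

$$\|v-g\|^2\le C\ell\sum_{a,i}\frac{\|w_{a,i}\|^2}{\lambda_{a,i}}\le C\ell\sum_{a,i}\|D_{e_{a,i}}w_{a,i}\|\le CB.$$

Finally, (E3), (11) and $\varepsilon^2\le\ell h$ give

$$|\langle\xi,g-u\rangle|\le C\sqrt B\big(\|v-u\|+C\sqrt B\big).\qquad\square$$

### 4.3. Risk bounds and convergence to the scale space

Fix $u\in S$ and work on the event of Lemma 3. For polygonal $v$, take $v^\circ$ from Lemma 4. Write $L^\circ=L(v^\circ)$, $D=\hat H(v)-\hat H(v^\circ)$ and $X=\hat H(v)-\hat H(u)$.

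For $g\in S$, with pixel averages $\bar g$, Poincaré's inequality on each pixel gives

$$|\langle g,f-\bar f\rangle|=|\langle g-\bar g,f\rangle|\le C\delta L(g).$$

Expanding the squares and applying Lemma 6, we obtain

$$H_\gamma(v^\circ,f)-H_\gamma(u,f)+D\le X+C\sqrt{h(L^\circ+\gamma)}\,\|v^\circ-u\|+Ch(L^\circ+L(u)+\gamma). \tag{13}$$

*Proof of Theorem 1.* Put $a=\|v^\circ-f\|^2$ and $b=\|u-f\|^2$. The square root term in (13) is at most $(a+b)/4+Ch(L^\circ+\gamma)$. Hence

$$\tfrac34a+D+(\gamma-Ch)(L^\circ-L(u))\le\tfrac54b+X+Ch(2L(u)+\gamma).$$

Since $u$ minimizes $H_{2\gamma}(\cdot,f)$, we have $L^\circ-L(u)\ge-a/(2\gamma)$. For large $C_0$ we have $Ch\le\gamma$, so the left side is at least $a/4+D$. By Lemma 4, $\|v-f\|^2\le2a+2D\le8(a/4+D)$. This proves (3) for polygonal $v$, and Theorem 6(ii) extends it to $S$. The exceptional event contributes at most $\delta^2\le h\gamma$ to the risk. □

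*Proof of Theorem 2, part* (i). Condition (H1) holds with $h=\delta\le2\varepsilon^{4/3}\gamma^{-1/3}$. The lower bound on $\gamma$ gives $\gamma\ge C_0h\Lambda^2$ if $C_1$ is large. Apply Theorem 1. □

*Proof of Theorem 3.* Take polygonal $v_n\to\hat v$ with $\hat H(v_n)\to\hat H(\hat v)$. As $\hat v$ is a minimizer, $D\to0$, $v_n^\circ\to\hat v$ and $\limsup X\le0$. Comparison with a constant gives $H_\gamma(u,f)\le1$. Thus (13) yields $L(v_n^\circ)\le C/\gamma$ eventually. Insert this into (13) and use lower semicontinuity to get (4). Consistency follows from Theorem 6(i). The last assertion follows by solving a quadratic inequality. □

### 4.4. Minimax rates for piecewise constant images

Below, the normal $\nu$ of $J(f)$ points to the side of the larger value.

**Lemma 7.** *Let $f\in S$, and let $O_j\subset\Omega$ be finitely many disjoint open sets. Suppose that on each of them $f$ takes two values, which differ by at least $a$. Let $z$ be a Lipschitz field with compact support in $\bigcup_jO_j$, $|z|\le1$ and $|\operatorname{div}z|\le K$. Then all $v\in S$ satisfy*

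$$L(v)\ge\int_{J(f)}z\cdot\nu\,d\mathcal H^1-4Ka^{-2}\|v-f\|^2.$$

*Proof.* On $O_j$, let $\chi$ and $\chi_0$ indicate where $v$ and $f$, respectively, exceed the midpoint of the two values. Then $L(v)\ge-\int\chi\operatorname{div}z$ and $\int_{J(f)}z\cdot\nu=-\int\chi_0\operatorname{div}z$. Moreover $|\chi-\chi_0|\le4a^{-2}|v-f|^2$. □

*Proof of Theorem 4, upper bounds.* For $u=T_{2\gamma}(f)$ we have

$$\|u-f\|^2\le2\gamma(L(f)-L(u)), \tag{14}$$

and in particular $L(u)\le L(f)$.

(i) Constants now depend on $\alpha$ and $M$. Extend $\nu$ from $\Gamma_j$ to a Hölder continuous field on $\mathbb R^2$, and mollify it at scale $t$ to get $n_t$. Then $|Dn_t|\le Ct^{\alpha-2}$, and $|n_t-\nu|\le Ct^{\alpha-1}$ on $\Gamma_j$. Let $z$ be $n_t/\max(|n_t|,1/2)$ times a cutoff that equals 1 on $\Gamma_j$ and is supported in its $1/M$-neighborhood. For small $t$ we have $z\cdot\nu=1-|z-\nu|^2/2$ on $\Gamma$. So Lemma 7 gives

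$$L(f)-L(u)\le Ct^{\alpha-2}\|u-f\|^2+Ct^{2\alpha-2}.$$

Take $t=\varepsilon^{2/(\alpha+1)}$, so that $\gamma=ct^{2-\alpha}$. For small $c$, (14) yields $\|u-f\|^2\le Ct^\alpha$. Also $\varepsilon^{4/3}\gamma^{-1/3}=c^{-1/3}t^\alpha$. Apply Theorem 2(i).

(ii) Constants now depend on $f$. Remove length $t$ from both ends of each arc. For small $c$ and $t$, the $ct$-neighborhoods of the remaining parts are disjoint, lie in $\Omega$, and meet no other arc. Cut off a Lipschitz extension of $\nu$, bounded by 1, in each neighborhood. Lemma 7 gives $L(f)-L(u)\le C\|u-f\|^2/t+Ct$. With $t=4C\gamma$, (14) yields $\|u-f\|^2=O(\gamma^2)$. Apply Theorem 2(i). □

*Proof of the lower bounds in Theorems 2 and 4.* Take the disc of radius $1/4$ centered in $\Omega$, and divide its boundary into $k$ equal parts. On each part, either add to the radius a rescaled fixed smooth bump of height $b=\varepsilon^2k$, or add nothing. Consider the indicators of these $2^k$ sets. Changing one bump changes the area by an amount of order $b/k=\varepsilon^2$. By Assouad's lemma [23], every estimator has risk at least $ck\varepsilon^2=cb$ at one of them.

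If $bk\le1$, the curves have bounded length, and their normals have $(\alpha-1)$-Hölder constant at most $C(1+bk^\alpha)$. Taking $k=\lfloor\varepsilon^{-2/(\alpha+1)}\rfloor$ proves the lower bound in Theorem 4(i).

For Theorem 2(ii), take $k=\lfloor(c'/(\gamma\varepsilon^2))^{1/3}\rfloor$ with $c'$ small. The normal then has Lipschitz constant at most $C(1+c'/\gamma)$. Lemma 7 applies with $z=\nu$ on the curve and $K=C(1+c'/\gamma)$. For small $c'$ and $\gamma$, (14) forces $T_{2\gamma}(f)=f$. Finally, $b$ is of order $\varepsilon^{4/3}\gamma^{-1/3}$. □

### 4.5. Piecewise smooth images

*Proof of Theorem 5.* Constants $C$ depend only on $\beta$ and $M$ until Step 5. We work on the event of Lemma 2 and put $h=\varepsilon_*^{4/3}\gamma^{-1/3}$ and $\ell=\sqrt{\gamma h}$. Then $\ell h=\varepsilon_*^2$, and

$$h/\ell=\ell/\gamma=(\varepsilon_*/\gamma)^{2/3}\le(r/c)^{2/3}$$

is as small as we wish once $r_0$ is small.

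**1. A comparison function.** Let $G$ be the Bessel kernel of $(1-r^2\Delta)^{-1}$ on $\mathbb R^2$. It satisfies

$$\|G\|\le C/r,\qquad\|\nabla G\|_1\le C/r,\qquad|D^jG(x)|\le Cr^{-2}|x|^{-j}\quad(j=1,2).$$

Put $\Xi=G*\xi$. This is a $C^1$ function with $\Xi-r^2\Delta\Xi=\xi$ and $\mathbb E\int_\Omega\Xi^2\le C\varepsilon^2/r^2$.

For $x\in\Omega$, the function $G(x-\cdot)\mathbf 1_\Omega$ has total variation at most $C/r$. The part of $\nabla G(x-\cdot)\mathbf 1_\Omega$ within distance $\delta$ of $x$ has $L^1$ norm at most $C\delta/r^2$. The remaining part has total variation at most $C\Lambda/r^2$. Lemma 2 with $\lambda=1$, together with $\varepsilon\Lambda^{5/2}\le r^2$, gives

$$|\Xi|\le Cr,\qquad|\nabla\Xi|\le C\qquad\text{on }\Omega.$$

Thus $U=f+\Xi$ is admissible. For an admissible $v$ of finite energy, put

$$w=v-U,\qquad\mathcal E=\|w\|^2+r^2\|\nabla w\|^2.$$

Let $p$ be the mollification of $\nabla f$ at scale $r$. The $r$-neighborhood of $\Gamma\cup\partial\Omega$ has area at most $Cr$. On it, $|\nabla f-p|+r|\operatorname{div}p|\le C$. Elsewhere in $\Omega$ this sum is at most $Cr^{\beta-1}$. Also $\|f-\bar f\|^2\le C\delta$.

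The continuous field $\Phi=r^2(p+\nabla\Xi)$ satisfies $|\Phi|\le Cr^2$ on $\Omega$, and

$$U-Y=f-\bar f-r^2\operatorname{div}p+\operatorname{div}\Phi,\qquad r^2\nabla U=\Phi+r^2(\nabla f-p).$$

Let $D^jw$ be the jump part of $Dw$ on $\mathbb R^2$, which includes the jump at $\partial\Omega$. Then $\langle\operatorname{div}\Phi,w\rangle+\langle\Phi,\nabla w\rangle=-\int\Phi\cdot D^jw$. Expanding the squares and using Young's inequality,

$$F_{r,\gamma}(v,Y)-F_{r,\gamma}(U,Y)\ge\tfrac34\mathcal E+\gamma(L(v)-L(f))-2\Big|\int\Phi\cdot D^jw\Big|-C(\delta+r^{2\beta}+r^3). \tag{15}$$

**2. The length.** Near each $\Gamma_j$, let $f^\pm$ be the smooth extensions of $f$ from its two sides, labeled so that $d=f^+-f^->0$. On the $5r$-neighborhood of $\Gamma$ we have $d\ge1/(2M)$, and $\nu$ extends to a unit field $n_0$ with Lipschitz constant $C$. There, let $\chi_0$ indicate the side of $f^+$, and define

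$$y=\frac{v-f^--\Xi}{d}=\chi_0+\frac wd,\qquad\chi=\min\big(1,(2y-\tfrac12)_+\big).$$

Then $\chi$ jumps only on $J(v)$. Where $|w|<d/4$, we have $\chi=\chi_0$ and $\nabla\chi=0$ almost everywhere. Consequently,

$$\int|\chi-\chi_0|\le C\mathcal E,\qquad\int|\nabla\chi|\le C\int|w|(|\nabla w|+|w|)\le C\mathcal E/r. \tag{16}$$

Put $z=(1-\operatorname{dist}(\cdot,\Gamma)/r)_+\,n_0$, so that $|\operatorname{div}z|\le C/r$. Orient the normal $n$ of $J(v)$ so that the jump $[\chi]=\chi^+-\chi^-$ is nonnegative. Define

$$\theta=1-[\chi]\,z\cdot n\ge0,\qquad X=\int_{J(v)}\theta\,d\mathcal H^1,$$

with $\theta=1$ where $z=0$. Integration by parts gives

$$L(v)-L(f)-X=-\int(\chi-\chi_0)\operatorname{div}z-\int z\cdot\nabla\chi.$$

By (16),

$$|L(v)-L(f)-X|\le C\mathcal E/r. \tag{17}$$

**3. The error in the gray values.** Let $\zeta=\min(1,(2-\operatorname{dist}(\cdot,\Gamma)/r)_+)$, and split

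$$w=w_1+\rho,\qquad w_1=\zeta d(\chi-\chi_0).$$

The function $\rho$ is bounded. On the $r$-neighborhood of $\Gamma$ it equals $d(y-\chi)$, and there $|\rho|\le C|w|$ and $|\nabla\rho|\le C(|\nabla w|+|w|)$. In particular, $\rho$ jumps only on $J(v)\cup\partial\Omega$.

Put $\eta=|\rho|(2\chi-1)$. On $J(v)$ we claim that

$$|\rho^+|+|\rho^-|\le[\eta]\,z\cdot n+C\theta.$$

For $\theta\ge1/2$ this follows from boundedness. For $\theta<1/2$, both $[\chi]$ and $z\cdot n$ are at least $1-\theta$. Hence $[\eta]\ge(1-2\theta)(|\rho^+|+|\rho^-|)$, and the claim follows.

Now integrate $z\cdot D\eta$ by parts. Since the support of $z$ has area at most $Cr$, we get

$$\int_{J(v)}[\eta]\,z\cdot n\le C\int_{\operatorname{supp}z}\big(|\rho|/r+|\nabla\rho|+|\nabla\chi|\big)\le C\sqrt{\mathcal E/r}+C\mathcal E/r.$$

In the strip of width $r$ along $\partial\Omega$ we have $\rho=w$ and $\theta=1$. The trace inequality in this strip gives $\int_{\partial\Omega}|\rho|\le C(\sqrt{\mathcal E/r}+X)$. Altogether,

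$$\Big|\int\Phi\cdot D^j\rho\Big|\le C\big(r^2X+r^{3/2}\sqrt{\mathcal E}+r\mathcal E\big). \tag{18}$$

**4. The error in the edges.** By (16), $\|w_1\|_1\le C\mathcal E$ and $\|\nabla w_1\|_1\le C\mathcal E/r$. Also $|\operatorname{div}\Phi+\xi|=|r^2\operatorname{div}p+\Xi|\le Cr$. Integration by parts gives

$$\Big|\int\Phi\cdot D^jw_1\Big|\le|\langle\xi,w_1\rangle|+Cr\mathcal E. \tag{19}$$

Let $(\psi_k)$ be the partition of unity by bilinear tent functions on a grid of mesh $\ell$. If the supports of $\psi_k$ and $w_1$ meet, let $e_k$ be the value of $n_0^\perp$ at a common point. Then $|e_k-n_0^\perp|\le C\ell$ on the support of $\psi_k$. On $J(v)$, wherever $n_0$ is defined, $|n\cdot n_0^\perp|^2\le2\theta$. Hence

$$\sum_k\|D(\psi_kw_1)\|\le C\big(\mathcal E/\ell+L(v)+1\big),$$

$$\sum_k\|D_{e_k}(\psi_kw_1)\|\le C\big(\mathcal E/\ell+\ell(L(v)+1)+\sqrt{L(v)X}\big).$$

Fix $\kappa\in(0,1)$ and apply (7) to each $\psi_kw_1$ with $\lambda=\kappa\ell/\varepsilon_*$, which is at least 1 for small $r_0$. Use $\ell\sqrt{L(v)X}\le\gamma X+hL(v)$, and bound $L(v)$ by (17). We obtain

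$$|\langle\xi,w_1\rangle|\le C\kappa(\mathcal E+\gamma X)+C\kappa^{-1}h(1+X+\mathcal E/\ell). \tag{20}$$

**5. Conclusion.** Insert (17)–(20) into (15). Choose $c_0$ and $\kappa$ small, and then $r_0$ small depending on $c$. The terms in $\mathcal E$ and $X$ are absorbed, and

$$F_{r,\gamma}(v,Y)-F_{r,\gamma}(U,Y)\ge\tfrac12(\mathcal E+\gamma X)-C(\delta+r^{2\beta}+r^3+h).$$

For a minimizer the left side is nonpositive, and $\|v-f\|^2\le2\mathcal E+2\int_\Omega\Xi^2$. The exceptional event contributes at most $4\delta^3$ to the risk. This proves (5).

The stated rates follow by substitution. For $\beta<3/2$ the fourth term of (5) is $r^{(4\beta+3)/3}\Lambda^2=o(r^{2\beta})$. The matching lower bound holds already for $\Gamma=\varnothing$. It follows from Assouad's lemma with $k^2$ disjoint bumps of height of order $k^{-\beta}$, where $k=\lceil\varepsilon^{-1/(\beta+1)}\rceil$. □

*Proof of Corollary 1.* Add and subtract an independent white noise of level $\varepsilon$. This gives independent observations $Y'$ and $Y''$, each with noise level $\sqrt2\,\varepsilon$. From $Y'$, compute $\hat f_\gamma$ for all dyadic $\gamma$ in the range of Theorem 2(i), and $\hat f_{r,\gamma}$ for all dyadic $r,\gamma\in[\varepsilon,1]$. Among these $O(\log^2(1/\varepsilon))$ candidates $g_j$, let $\hat g$ minimize $\|g_j\|^2-2\int g_j\,dY''$.

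Fix an index $j_0$. Conditionally on $Y'$, there are standard normal variables $N_j$ such that

$$\|\hat g-f\|^2\le\|g_{j_0}-f\|^2+2\sqrt2\,\varepsilon\|\hat g-g_{j_0}\|\max_j|N_j|.$$

Hence $\mathbb E\|\hat g-f\|^2\le3\,\mathbb E\|g_{j_0}-f\|^2+O(\varepsilon^2\log\log(1/\varepsilon))$. The last term is negligible, and rounding the parameters to dyadic values changes only constants. □

## Appendix: Partitions and chaining

**Theorem 6** ([2], Chapter 4; [6]).

(i) *A uniformly bounded sequence in $SBV(\Omega)$ with $\|\nabla v_n\|+L(v_n)$ bounded has a subsequence converging in $L^2$ to an element of $SBV(\Omega)$. Both terms are lower semicontinuous along it. In particular, the functionals (2) have minimizers.*

(ii) *Every $v\in S$ is the $L^2$ limit of polygonal $v_n\in S$ with $L(v_n)\to L(v)$.*

Part (ii) is proved in [6] for functions with finitely many values. A general $v\in S$ is constant on the sets of a countable Caccioppoli partition [2]. Merging all but finitely many of these sets reduces the claim to that case.

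**Theorem 7.** *Assume (A). Let $\pi$ be a measure on the union of the pixels that gives mass at most $q$ to each pixel, and let $a,t>0$. With probability at least $1-2e^{-t^2}$, all intersections $G$ of four open or closed half-planes with $\pi(G)\le a$ satisfy*

$$\Big|\int_G\xi\,d\pi\Big|\le C\sigma\sqrt{qa}\,\Big(\sqrt{\log(2+\pi(\Omega)/a)}+t\Big).$$

*Proof.* The process has subgaussian increments for the metric $\sigma\sqrt{q\,\pi(G\triangle G')}$, in which the index set has diameter at most $\sigma\sqrt{2qa}$. The sets form a class of bounded VC dimension. By [25, Theorem 8.3.18], the covering numbers at radius $\eta$ are at most $(2+\sigma\sqrt{q\pi(\Omega)}/\eta)^C$. Now apply the tail form of Dudley's inequality [25, Theorem 8.1.6]. □
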